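\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\shk}{\underline{\Bbbk}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ga}{\alpha}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\tm}{\widetilde{\mathcal{M}}}
\newcommand{\tn}{\widetilde{\mathcal{N}}}
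\newcommand{\tco}{\widetilde{\mathcal{O}}}
\newcommand{\teta}{\widetilde{\eta}}

\title[The extended Springer resolution via monodromy]{A monodromy approach to Lusztig sheaves and the extended Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extended Springer resolution is a finite branched cover of the Springer resolution of the nilpotent cone. Graham, Precup, and Russell showed that the pushforward of its constant sheaf to the nilpotent cone is a direct sum of Lusztig sheaves, one for each character of the center. In type A these are all of the Lusztig sheaves. We give a short proof of this theorem, based on the fact that a nontrivial rank one local system on a punctured disc has no cohomology. The proof does not use the decomposition theorem. It is the same in every Lie type, and it works over any coefficient field in which the order of the center is invertible.
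\end{abstract}

\maketitle

\section{Introduction}

Springer discovered that the irreducible representations of a Weyl group can be found in the cohomology of the fibers of a resolution $\mu:\tn\to\cn$ of the nilpotent cone \cite{Springer}. Borho and MacPherson later read off his correspondence from the pushforward of the constant sheaf along $\mu$ \cite{BM81}. In general, some simple equivariant perverse sheaves on $\cn$ do not occur in this pushforward. Lusztig's generalized Springer correspondence \cite{Lu84} accounts for all of them, as summands of complexes induced from cuspidal data on Levi subgroups. These complexes are called Lusztig sheaves.

Let $G$ be a simply connected semisimple complex group with center $Z$. Graham \cite{Graham} constructed a variety $\tm$ with $\tm/Z=\tn$, and the composition
\[
\psi:\tm\xrightarrow{\;\teta\;}\tn\xrightarrow{\;\mu\;}\cn
\]
is known as the extended Springer resolution. For $G=SL_n(\C)$, Graham, Precup, and Russell proved that
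\begin{equation}\label{e.intro}
\psi_*\underline{\C}_{\tm}[\dim\cn]\cong\bigoplus_{\chi\in\widehat Z}\A_\chi,
\end{equation}
where $\A_\chi$ is the Lusztig sheaf with central character $\chi$ \cite[Theorem 5.3]{GPR23}. They recently extended \eqref{e.intro} to all types, where $\A_\chi$ is induced from the minimal cuspidal datum with central character $\chi$ \cite[Theorem 1.1]{GPR26}. The purpose of this paper is to give a simpler proof of both results. The precise statement is Theorem~\ref{thm.main} below.

The proof in \cite{GPR23} determines the stabilizer in $Z$ of every point of $\tm$ by a calculation in the coordinate ring of a toric variety. It applies the decomposition theorem twice, first to $\teta$ and then to a map from $\tn$ to a partial resolution $\tn^P$, and each time rules out unwanted summands by examining stalks. These steps use the rational smoothness of $\tm$ and the semismallness of $\tn\to\tn^P$. The proof in \cite{GPR26} carries out the toric calculation in the remaining types and then follows the type A argument.

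Our proof needs neither the stabilizers nor the decomposition theorem, and makes no use of rational smoothness or semismallness. It has two steps. First, $\tm$ is normal, so the pushforward of its constant sheaf to $\tn$ is the ordinary, underived direct image of a local system $\bigoplus_\chi\cl_\chi$ on the principal orbit. Second, the complement of the principal orbit in $\tn$ is a normal crossings divisor with one component $D_\ga$ for each simple root $\ga$. The monodromy of $\cl_\chi$ around $D_\ga$ is nontrivial exactly when $\ga$ is a root of the Levi subgroup from which $\A_\chi$ is induced. It follows that, for the local system defining $\A_\chi$, extension by zero agrees with the derived direct image. This holds in $\tn$, and therefore in $\tn^P$, and it identifies the summand indexed by $\chi$ with $\A_\chi$.

Some ingredients are borrowed. The plan of comparing the two sides of \eqref{e.intro} on $\tn^P$ is that of \cite{GPR23}, as are the formal identity \eqref{e.lusztig2} and Lemma~\ref{lem.common}; we include their short proofs. The vanishing caused by monodromy around a normal crossings divisor is classical (see \cite[\S1]{EV}). In characteristic zero, Corollary~\ref{cor.clean} is a consequence of Lusztig's theorem that cuspidal local systems are clean \cite{Lu86}, but we do not use that theorem.

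The paper is organized in the following way. Section~\ref{sec.prelim} defines the two sides of \eqref{e.intro} and lists the standard facts we need. Sections~\ref{sec.push} and~\ref{sec.clean} carry out the two steps. In Section~\ref{sec.main} we combine them, and illustrate the argument for $SL_6(\C)$.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation and coefficients}\label{sec.notation}
Varieties are defined over $\C$, and sheaves are taken in the classical topology. We keep the notation $G$, $Z$, $\cn$ of the introduction. Fix a Borel subgroup $B=TU$ of $G$, with simple roots $\Delta$. Lie algebras are written in fraktur, and $H_0$ is the identity component of a group $H$. Choose a root vector $E_\ga$ for each $\ga\in\Delta$, let $x_\ga$ be the coefficient of $E_\ga$ in the root space decomposition of $x\in\fu$, and put $\nu=\sum_{\ga\in\Delta}E_\ga$.

Sheaves have coefficients in a field $\Bbbk$ in which $|Z|$ is invertible, and $\widehat Z$ is the set of isomorphism classes of irreducible representations of $Z$ over $\Bbbk$. The group algebra $\Bbbk[Z]$ is a product of fields. Hence each $\chi\in\widehat Z$ occurs once in the regular representation, and for $z\in Z$ the operator $\chi(z)-1$ is either zero or invertible. The reader may take $\Bbbk=\C$, so that $\widehat Z$ is the character group. (In \cite{GPR23} the constant sheaf is written with rational coefficients, while the $\chi$ are complex characters. Our conventions cover both $\Bbbk=\C$ and $\Bbbk=\QQ$.)

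The functors $f_*$ and $f_!$ are derived, and $R^0f_*$ is the ordinary direct image of sheaves. If $f$ is an open embedding, then $f_!$ is extension by zero. If $f$ is proper, then $f_!=f_*$.

\subsection{Local systems on principal orbits}\label{sec.principal}
Let $L$ be a standard Levi subgroup, possibly $G$ itself, with simple roots $\Delta_L$ and nilpotent cone $\cn_L$. The principal orbit $\co^{pr}_L$ is the dense $L$-orbit in $\cn_L$. We use three classical facts (see \cite[\S5]{Kostant} and \cite[Chapter III]{SS}).
\begin{enumerate}
\item[(P1)] An element $x\in\fu\cap\fl$ lies in $\co_L^{pr}$ if and only if $x_\ga\neq0$ for all $\ga\in\Delta_L$.
\item[(P2)] An element of $\co_L^{pr}$ lies in exactly one Borel subalgebra of $\fl$.
\item[(P3)] The stabilizer in $L$ of an element of $\co_L^{pr}$ is the direct product of the center $Z(L)$ and a connected unipotent group.
\end{enumerate}
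By (P3), the action of $Z(L)$ on a stalk gives an equivalence between $L$-equivariant local systems on $\co_L^{pr}$ and representations of $Z(L)/Z(L)_0$. In particular, each $\chi\in\widehat Z$ determines a $G$-equivariant local system $\cl_\chi$ on $\co^{pr}=\co^{pr}_G$.

\subsection{The Springer resolution and its extension}\label{sec.extended}
The \textbf{Springer resolution} is the proper map
\[
\mu:\tn=G\times^B\fu\to\cn,\qquad [g,x]\mapsto g\cdot x.
\]
It is an isomorphism over $\co^{pr}$, so we have an open embedding $j:\co^{pr}\to\tn$. By (P1), the complement of its image is the union of the divisors
\[
D_\ga=G\times^B\{x\in\fu\mid x_\ga=0\},\qquad \ga\in\Delta.
\]

Let $S$ be the monoid of characters of $T$ which are nonnegative real combinations of simple roots, and let $\toric=\spec\C[S]$. This is an affine toric variety for $T$, and in particular it is normal. Identifying each character $\ga\in\Delta$ with the coordinate $x_\ga$ gives a map
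\[
\eta:\toric\to\toric_{ad}=\fu/[\fu,\fu].
\]
It is the quotient by $Z$, and over the set where all $x_\ga$ are nonzero it is the covering $T\to T/Z$ (see \cite[\S\S2.1--2.2]{Fulton}). We let $B$ act on $\toric$ through $B/U=T$, so that $\eta$ is $B$-equivariant. Following \cite{Graham}, set
\[
\tm=G\times^B(\toric\times_{\toric_{ad}}\fu).
\]
Projection to $\fu$ induces a $G$-equivariant map $\teta:\tm\to\tn$, and the \textbf{extended Springer resolution} is $\psi=\mu\circ\teta$.

\subsection{Intersection cohomology and clean local systems}
Let $h:Y\to X$ be the inclusion of a smooth dense open subset in an irreducible variety, and let $\ce$ be a local system on $Y$. The complex $IC(X,\ce)$ is the unique extension of $\ce[\dim X]$ whose $*$-restriction to $X\setminus Y$ lies in negative perverse degrees and whose $!$-restriction lies in positive perverse degrees \cite[1.4.24]{BBD}.

We say that $\ce$ is \textbf{clean in $X$} if the stalks of $h_*\ce$ vanish outside $Y$, or equivalently if $h_!\ce\cong h_*\ce$. In that case both restrictions of $h_*\ce$ to $X\setminus Y$ are zero, so
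\begin{equation}\label{e.clean}
IC(X,\ce)\cong h_*\ce[\dim X].
\end{equation}

\subsection{The cuspidal datum of a central character}\label{sec.cuspidal}
For $\ga\in\Delta$, let $\varpi_\ga^\vee\in\ft$ be the fundamental coweight, so that $\beta(\varpi_\ga^\vee)=\delta_{\ga\beta}$ for $\beta\in\Delta$. Put
\[
z_\ga=\exp(2\pi i\,\varpi_\ga^\vee)\in Z.
\]
The following lemma is well known (cf.~\cite[\S2]{Bonnafe}). It is needed only to define the right side of \eqref{e.intro}.

\begin{Lem}\label{lem.center}
For a standard Levi subgroup $L$, the map $Z\to Z(L)/Z(L)_0$ is surjective, and its kernel is generated by the $z_\ga$ with $\ga\notin\Delta_L$.
\end{Lem}

\begin{proof}
Every element of $T$ has the form $t(c)=\exp(2\pi i\sum c_\ga\varpi_\ga^\vee)$ with $c_\ga\in\C$. It lies in $Z(L)$ if and only if $c_\ga\in\Z$ for all $\ga\in\Delta_L$, and in $Z$ if and only if $c_\ga\in\Z$ for all $\ga\in\Delta$. The torus $Z(L)_0$ is the set of $t(c)$ with $c_\ga=0$ for all $\ga\in\Delta_L$. Both assertions follow.
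\end{proof}

Given $\chi\in\widehat Z$, let $L=L_\chi$ be the standard Levi subgroup with simple roots
\[
\Delta_\chi=\{\ga\in\Delta\mid\chi(z_\ga)\neq1\}.
\]
By the lemma, $\chi$ descends to $Z(L)/Z(L)_0$. Thus there is a unique $L$-equivariant local system $\cl^L_\chi$ on $\co_L^{pr}$ on whose stalks $Z$ acts by $\chi$.

For $\Bbbk=\C$, the triples $(L_\chi,\co_L^{pr},\cl_\chi^L)$ are the cuspidal data appearing in \eqref{e.intro}. To see this for $G=SL_n(\C)$, note that the $k$th fundamental coweight is $\operatorname{diag}(1^k,0^{n-k})-\frac kn I_n$. Hence $z_{\ga_k}$ is the $k$th power of the generator $e^{-2\pi i/n}I_n$ of $Z$. If $\chi$ has order $d$, we get
\begin{equation}\label{e.typeA}
\Delta_\chi=\{\ga_k\mid d\nmid k\},\qquad L_\chi=S\big(GL_d(\C)^{n/d}\big),
\end{equation}
which is the datum of \cite[\S5]{LS} used in \cite[\S2.7]{GPR23}. For general $G$, if $\chi$ is the restriction of a weight $\sum c_\ga\ga$, then $\chi(z_\ga)=e^{2\pi i c_\ga}$. So $\Delta_\chi=\{\ga\mid c_\ga\notin\Z\}$, which is the description in \cite[\S2.2]{GPR26} of the minimal cuspidal datum of \cite[Proposition 5.1]{AHJR}. Cuspidality itself will play no role in our proof.

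\subsection{Lusztig sheaves}\label{sec.lusztig}
Let $P=LU_P$ be the standard parabolic subgroup with Levi factor $L=L_\chi$, and let $q:\fp\to\fp/\fu_P=\fl$ be the projection. The partial resolution $\tn^P$ of \cite{BM83} comes with maps
\[
\cn\xleftarrow{\;\mu_P\;}\tn^P=G\times^P(\cn_L+\fu_P)\xrightarrow{\;\pi_P\;}G\times^P\cn_L,
\]
where $\mu_P([g,x]_P)=g\cdot x$ and $\pi_P$ is induced by $q$. The \textbf{Lusztig sheaf} of $\chi$ is
\[
\A_\chi=(\mu_P)_*\,\pi_P^*\Ind_P^G IC(\cn_L,\cl_\chi^L)[\dim\fu_P].
\]
Here $\Ind_P^G$ is the induction equivalence from $P$-equivariant complexes on $\cn_L$ to $G$-equivariant complexes on $G\times^P\cn_L$, shifted so as to preserve perversity.

We rewrite this definition. On the smooth dense open subset
\[
\tn^P_{reg}=G\times^P(\co_L^{pr}+\fu_P)
\]
of $\tn^P$, let $\ce_\chi$ be the $G$-equivariant local system induced from the $P$-equivariant local system $q^*\cl_\chi^L$ on $\co_L^{pr}+\fu_P$. By construction, $Z$ acts on the stalks of $\ce_\chi$ by $\chi$. The formation of $IC$ complexes commutes with the induction equivalence \cite[\S5.2]{BL}, and with smooth pullback shifted by the relative dimension \cite[\S4.2]{BBD}. Since $\pi_P$ is smooth of relative dimension $\dim\fu_P$, we have
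\begin{equation}\label{e.lusztig2}
\A_\chi\cong(\mu_P)_*IC(\tn^P,\ce_\chi).
\end{equation}

\section{Normality and the pushforward to $\tn$}\label{sec.push}

In this section we show that $\teta_*\shk_{\tm}$ is determined by its restriction to the principal orbit. We begin with a general fact.

\begin{Lem}\label{lem.normal}
Let $X$ be a normal variety, let $h:Y\to X$ be the inclusion of a dense Zariski open subset, and let $\ce$ be a local system on $X$. Then $\ce\cong R^0h_*(\ce|_Y)$.
\end{Lem}

\begin{proof}
Every point of a normal variety has a basis of connected open neighborhoods $W$ such that $W\cap Y$ is nonempty and connected \cite[III.9]{Mumford}. If $W$ is small enough, then $\ce$ is constant on $W$, so the restriction map $\ce(W)\to\ce(W\cap Y)$ is bijective.
\end{proof}

We apply the lemma only to smooth varieties and to $\tm$, and for these the neighborhoods $W$ are easy to exhibit. In a smooth variety one takes balls. The variety $\tm$ is locally the quotient of a smooth variety by a finite group, because the cone defining $\toric$ is simplicial \cite[\S2.2]{Fulton}, and one takes the images of balls.

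\begin{Prop}\label{prop.push}
We have $\teta_*\shk_{\tm}\cong\bigoplus_{\chi\in\widehat Z}R^0j_*\cl_\chi$.
\end{Prop}

\begin{proof}
Let $\tco=\teta^{-1}(\co^{pr})$, with inclusion $h:\tco\to\tm$ and projection $f:\tco\to\co^{pr}$. Since $\fu\cong\toric_{ad}\times[\fu,\fu]$ as a variety, $\teta$ is, locally over $G/B$, the product of $\eta$ with the identity map of a smooth variety. Therefore $\tm$ is normal, $\teta$ is finite, $\tco$ is dense, and $f$ is a $G$-equivariant covering with $Z$ acting simply transitively on each fiber. The equivariant local system $R^0f_*\shk_{\tco}$ thus corresponds to the regular representation of $Z$, so it is $\bigoplus_\chi\cl_\chi$. A finite map has no higher direct images. Using Lemma~\ref{lem.normal} and the equality $\teta\circ h=j\circ f$, we obtain
\[
\teta_*\shk_{\tm}\cong R^0\teta_*\,R^0h_*\shk_{\tco}\cong R^0j_*\,R^0f_*\shk_{\tco}\cong\bigoplus_{\chi\in\widehat Z}R^0j_*\cl_\chi.\qedhere
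\]
\end{proof}

\section{Clean extensions to $\tn$ and $\tn^P$}\label{sec.clean}

Fix $\chi\in\widehat Z$, and let $P$ and $L$ be as in Section~\ref{sec.lusztig}. In this section we move $\ce_\chi$ to an open subset of the smooth variety $\tn$, where its direct image can be computed in coordinates. Put
\[
\tn_\chi=\tn\setminus\bigcup_{\ga\in\Delta_\chi}D_\ga,
\]
and define $\rho_P:\tn\to\tn^P$ by $[g,x]\mapsto[g,x]_P$. This map is $G$-equivariant, and $\mu=\mu_P\circ\rho_P$. The next lemma is the topological form of \cite[Proposition 4.5]{GPR23}; see also \cite[\S2.10]{BM83}.

\begin{Lem}\label{lem.common}
The map $\rho_P$ is proper, and it restricts to a homeomorphism $\tn_\chi\to\tn^P_{reg}$.
\end{Lem}

\begin{proof}
The map $\rho_P$ is proper because $\mu_P\circ\rho_P$ is proper. By (P1), an element $x\in\fu$ satisfies $q(x)\in\co_L^{pr}$ exactly when $x_\ga\ne0$ for all $\ga\in\Delta_\chi$. Hence $\rho_P^{-1}(\tn^P_{reg})=\tn_\chi$. The fiber of $\rho_P$ over $[g,x]_P$ is identified with $\{pB\in P/B\mid p^{-1}\cdot x\in\fu\}$, that is, with the set of Borel subalgebras of $\fl$ containing $q(x)$. By (P2), this is one point if $q(x)\in\co_L^{pr}$. So $\tn_\chi\to\tn^P_{reg}$ is a proper continuous bijection, and therefore a homeomorphism.
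\end{proof}

We use the lemma to identify $\tn_\chi$ with $\tn^P_{reg}$. This space then has two open embeddings,
\[
j_\chi:\tn_\chi\to\tn\qquad\text{and}\qquad j_P=\rho_P\circ j_\chi:\tn_\chi\to\tn^P,
\]
and it carries the $G$-equivariant local system $\ce_\chi$. The following proposition is the heart of the proof.

\begin{Prop}\label{prop.clean}
The local system $\ce_\chi$ is clean in $\tn$.
\end{Prop}

\begin{proof}
Let $y\in D_\ga$, where $\ga\in\Delta_\chi$. We must show that the stalk of $(j_\chi)_*\ce_\chi$ at $y$ is zero. By equivariance, we may assume that $y$ lies in the chart
\[
\Omega=\{[u,x]\mid u\in U^-,\ x\in\fu\}\cong U^-\times\fu,
\]
where $U^-$ is the unipotent radical of the opposite Borel subgroup. This chart is an affine space, with a coordinate system that includes the functions $x_\beta$ for $\beta\in\Delta$. In these coordinates, $\Omega\cap\tn_\chi=(\C^*)^{\Delta_\chi}\times\C^m$ for some $m$.

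Consider the path $\gamma(t)=\exp(2\pi i t\,\varpi_\ga^\vee)$, $0\le t\le1$, which runs in $T$ from $1$ to $z_\ga$. Then $\gamma(t)\cdot[1,\nu]=[1,\gamma(t)\cdot\nu]$ is a loop in $\Omega\cap\tn_\chi$, along which $x_\ga=e^{2\pi it}$ and all other coordinates are constant. Since $\ce_\chi$ is equivariant, parallel transport along this loop is given by the action of $\gamma(t)$. The monodromy is therefore $\chi(z_\ga)$. Any loop in $\Omega\cap\tn_\chi$ along which $x_\ga$ winds once counterclockwise around $0$ and the other coordinates are constant is freely homotopic to this one. Its monodromy $M$ is conjugate to $\chi(z_\ga)\neq1$, so $M-1$ is invertible.

Now let $W\subset\Omega$ be a polydisc centered at $y$. Since $x_\ga$ vanishes at $y$, we have
\[
W\cap\tn_\chi=\mathbb D^*\times W',
\]
where $\mathbb D^*$ is a punctured disc with coordinate $x_\ga$, and $W'$ is an open set in the remaining coordinates. The cohomology of $\ce_\chi$ on a fiber $\mathbb D^*\times\{w\}$ consists of $\ker(M-1)$ in degree $0$ and $\operatorname{coker}(M-1)$ in degree $1$, and both are zero. The Leray spectral sequence of the fiber bundle $\mathbb D^*\times W'\to W'$ now gives $H^*(W\cap\tn_\chi,\ce_\chi)=0$. The stalk cohomology at $y$ is the direct limit of these groups as $W$ shrinks, so it vanishes.
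\end{proof}

\begin{Cor}\label{cor.clean}
The local system $\ce_\chi$ is clean in $\tn^P$.
\end{Cor}

\begin{proof}
Since $\rho_P$ is proper, Proposition~\ref{prop.clean} gives
\[
(j_P)_!\ce_\chi\cong(\rho_P)_!(j_\chi)_!\ce_\chi\cong(\rho_P)_*(j_\chi)_*\ce_\chi\cong(j_P)_*\ce_\chi.\qedhere
\]
\end{proof}

\section{Lusztig sheaves and the extended Springer resolution}\label{sec.main}

We can now prove the main theorem. By Section~\ref{sec.cuspidal}, it contains both \cite[Theorem 5.3]{GPR23} and \cite[Theorem 1.1]{GPR26}.

\begin{Thm}\label{thm.main}
Let $G$ be a simply connected semisimple complex group with center $Z$, and let $\Bbbk$ be a field in which $|Z|$ is invertible. Then the extended Springer resolution $\psi:\tm\to\cn$ satisfies
\[
\psi_*\shk_{\tm}[\dim\cn]\cong\bigoplus_{\chi\in\widehat Z}\A_\chi.
\]
\end{Thm}

\begin{proof}
Fix $\chi\in\widehat Z$, and write $N=\dim\cn=\dim\tn^P$. The restriction of $\ce_\chi$ to $\co^{pr}\subset\tn_\chi$ is $G$-equivariant, and $Z$ acts on its stalks by $\chi$, so it is $\cl_\chi$. By Lemma~\ref{lem.normal} for the smooth variety $\tn_\chi$, it follows that $\ce_\chi$ is the ordinary direct image of $\cl_\chi$ under $\co^{pr}\to\tn_\chi$. By Proposition~\ref{prop.clean}, the complex $(j_\chi)_*\ce_\chi\cong(j_\chi)_!\ce_\chi$ is concentrated in degree $0$. Hence
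\begin{equation}\label{e.underived}
(j_\chi)_*\ce_\chi\cong R^0(j_\chi)_*\ce_\chi\cong R^0j_*\cl_\chi.
\end{equation}
By Corollary~\ref{cor.clean} and \eqref{e.clean}, we have $IC(\tn^P,\ce_\chi)\cong(j_P)_*\ce_\chi[N]$. Substitute this in \eqref{e.lusztig2}, and then use $\mu_P\circ j_P=\mu\circ j_\chi$ and \eqref{e.underived}, to obtain
\[
\A_\chi\cong(\mu_P)_*(j_P)_*\ce_\chi[N]\cong\mu_*(j_\chi)_*\ce_\chi[N]\cong\mu_*(R^0j_*\cl_\chi)[N].
\]
By Proposition~\ref{prop.push}, the direct sum of the right sides over all $\chi\in\widehat Z$ is $\mu_*\teta_*\shk_{\tm}[N]=\psi_*\shk_{\tm}[N]$.
\end{proof}

For $G=SL_n(\C)$ and $\Bbbk=\C$, one passes from the theorem to multiplicities just as in \cite{GPR23}, by quoting the generalized Springer correspondence. If $\chi$ has order $d$, then by \cite{Lu84} and \cite[\S5]{LS},
\[
\A_\chi\cong\bigoplus_{\lambda}IC(\overline{\co}_\lambda,\cl_{\lambda,\chi})\otimes V_{\lambda/d}.
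\]
The sum is over the partitions $\lambda$ of $n$ whose parts are all divisible by $d$. Here $\co_\lambda$ is the orbit of Jordan type $\lambda$, $\cl_{\lambda,\chi}$ is the irreducible equivariant local system on $\co_\lambda$ with central character $\chi$, and $V_{\lambda/d}$ is the irreducible representation of $S_{n/d}$ indexed by $\lambda/d$. Every simple $G$-equivariant perverse sheaf on $\cn$ arises from exactly one such pair $(\lambda,\chi)$. It therefore occurs in $\psi_*\underline{\C}_{\tm}[\dim\cn]$ with multiplicity $\dim V_{\lambda/d}$.

\begin{example}
Let $G=SL_6(\C)$ and $\Bbbk=\C$. If $\chi$ has order $d$, then $\zeta=\chi(z_{\ga_1})$ is a primitive $d$th root of unity, and the monodromy of $\cl_\chi$ around $D_{\ga_k}$ is $\zeta^k$. The four possibilities are as follows.
\[
\begin{array}{c|c|c}
d&\text{monodromy around }D_{\ga_1},\dots,D_{\ga_5}&L_\chi\\ \hline
1&(1,1,1,1,1)&T\\
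2&(-1,1,-1,1,-1)&S(GL_2\times GL_2\times GL_2)\\
3&(\zeta,\zeta^2,1,\zeta,\zeta^2)&S(GL_3\times GL_3)\\
6&(\zeta,\zeta^2,\zeta^3,\zeta^4,\zeta^5)&G
\end{array}
\]
In each row, the summand $R^0j_*\cl_\chi$ of $\teta_*\underline{\C}_{\tm}$ is zero on the divisors with nontrivial monodromy, and is a rank one local system on their complement. Those divisors are indexed by the simple roots of $L_\chi$. Thus the Levi subgroups in the generalized Springer correspondence for $SL_6(\C)$ can be read off from the branching of $\tm$ over $\tn$.
\end{example}

\end{document}
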